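\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lc}{\mathrm H_+}
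\newcommand{\hp}{h_{\mathrm{pol}}}
\newcommand{\scG}{\mathscr G}
\newcommand{\scX}{\mathscr X_{mult}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Invariant vector fields and their normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerman showed that the 2-term complex describing invariant vector fields
and their isomorphisms on a tube around a group orbit retracts onto the
complex of a slice. We show that, for every proper action, the complex
retracts all the way onto its homology. Thus invariant vector fields have
a normal form which is a complete invariant of their isomorphism class.
The normal form is linear in the vector field and is continuous in the
Whitney $C^r$ topology for all $r\geq 1$ at once, and the isomorphism to
the normal form costs one derivative. The range of $r$ and the loss are
both optimal. The splitting extends to proper Lie groupoids.
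\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A dynamical system with symmetry is usually studied up to drift along
group orbits. Hepworth's work on stacks \cite{Hep} gives this a precise
meaning, which Lerman \cite{L} brought into equivariant dynamics. Let a
Lie group $G$ act properly on a manifold $M$. An equivariant map
$\psi:M\to\fg$ induces the invariant vector field
$\psi_M(m)=\frac{d}{dt}|_0\exp(t\psi(m))\cdot m$, and we obtain a 2-term
complex
\begin{equation}\label{eq:cx}
\partial:C^\infty(M,\fg)^G\to\Gamma(TM)^G,\qquad \partial\psi=\psi_M .
\end{equation}
We call the vector fields in the image of $\partial$ {\sf inner}. Two
invariant vector fields are {\sf isomorphic} if their difference is inner.

Suppose that $M=G\cdot S$ is a tube, where $S$ is a slice through a point
with stabilizer $H$. The main theorem of \cite{L} (Theorem~4.3, which
implies Theorem~1.16 there) says that the complex of $(H,S)$ includes into
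the complex of $(G,M)$ by a continuous chain homotopy equivalence. Its
proof splits off one contractible summand, the drift in the directions
$\fg/\fh$ that appears in Krupa's decomposition \cite{Krupa}. The inner
vector fields of the slice remain, and they are the source of the
ambiguity in that decomposition. They are harder to remove because the
rank of $\xi\mapsto\xi_S(x)$ jumps as $x$ varies. In this paper we split
off all the inner vector fields, on any proper $G$-manifold, and we find
the exact cost in derivatives.

\begin{definition}\label{def:top}
Let $E\to M$ be an equivariant vector bundle, and give its jet bundles
invariant fiber metrics. The {\sf Whitney $C^r$ topology} on $\Gamma(E)^G$
has the sets $\{\sigma : |j^r\sigma|<\epsilon\}$ as basic neighborhoods of
$0$, where $\epsilon$ is a positive continuous {\em invariant} function.
The Whitney $C^\infty$ topology is generated by all of these.
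\end{definition}

\begin{remark}
For compact $G$ these are the usual Whitney topologies. For noncompact $G$
invariance of $\epsilon$ is essential, and the theorems of \cite{L} should
also be read this way. Indeed, the orbits are then closed and noncompact,
so allowing an $\epsilon$ that tends to zero at infinity would make
$\Gamma(E)^G$ discrete (cf.\ \cite{IK}).
\end{remark}

\begin{theorem}\label{thm:main}
Let a Lie group $G$ act properly on a manifold $M$. There is a linear map
\[
h:\Gamma(TM)^G\to C^\infty(M,\fg)^G\qquad\text{with}\qquad
\partial h\partial=\partial
\]
such that for every $0\le r\le\infty$, in the Whitney topologies,
\begin{enumerate}
\item[(i)] $h$ is continuous from $C^{r+1}$ to $C^r$;
\item[(ii)] $\partial h$ is continuous from $C^{r+1}$ to $C^{r+1}$;
\item[(iii)] $h\partial$ is continuous from $C^{r}$ to $C^r$.
\end{enumerate}
In particular, if $\cN=\ker(\partial h)$, then the inclusion of the
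complex $\ker\partial\xrightarrow{\,0\,}\cN$ into \eqref{eq:cx} is a
$C^\infty$-continuous chain homotopy equivalence, with homotopy inverse
$(1-h\partial,\,1-\partial h)$ and homotopy $h$.
\end{theorem}

We call $X-\partial hX\in\cN$ the {\sf normal form} of $X$. It is
isomorphic to $X$, and two vector fields are isomorphic exactly when their
normal forms are equal. For $1\le r\le\infty$ we get a topological direct
sum
\begin{equation}\label{eq:sum}
\Gamma(TM)^G=\cN\oplus\operatorname{im}\partial
\end{equation}
in the $C^r$ topology. So the space of isomorphism classes is Hausdorff
and is homeomorphic to $\cN$. If $M/G$ is compact, (i)--(iii) are the
estimates
\[
\|hX\|_{C^r}+\|\partial hX\|_{C^{r+1}}\le C_r\|X\|_{C^{r+1}},\qquad
\|h\partial\psi\|_{C^r}\le C_r\|\psi\|_{C^r}.
\]
The operator $h$ depends on choices, but not on $r$. The loss in (i) is
unavoidable whenever a slice carries an inner vector field to be removed:

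\begin{theorem}\label{thm:sharp}
If $\partial=0$ for every slice representation of $M$, then $h$ can be
chosen continuous from $C^r$ to $C^r$ for all $r\ge0$. Otherwise there is
no finite $r$ for which
$\partial:C^\infty(M,\fg)^G\to\operatorname{im}\partial$ has a right
inverse, linear or not, that is continuous from $C^r$ to $C^r$.
\end{theorem}

Nor can (ii) be extended to the $C^0$ topology:

\begin{example}\label{ex:su2}
Let $SU(2)$ act on $\CC^2$ and let $X(v)=iv$. An equivariant map
$\psi:\CC^2\to\mathfrak{su}(2)$ vanishes at $0$, so
$D(\partial\psi)(0)=0$ and $X$ is not inner. Let $\chi_t:\CC^2\to[0,1]$ be
an invariant function equal to $0$ near the origin and to $1$ for
$|v|\ge t$. The action on each sphere is free and transitive, so $\chi_tX$
is inner. As $t\to0$ we have $\chi_tX\to X$ in the $C^0$ topology. Hence
$\operatorname{im}\partial$ is not $C^0$-closed, and no projection onto it
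is $C^0$-continuous.
\end{example}

We turn to genericity, which was the motivation in \cite{L}. A set is
{\sf residual} if it contains a countable intersection of open dense sets.
Proper actions of $G$ on $M$ and of $G'$ on $M'$ are {\sf Morita
equivalent} if $M=P/G'$ and $M'=P/G$ for a proper $G\times G'$-manifold
$P$ on which each factor acts freely. A tube and its slice are the case
$P=G\times S$, $G'=H$.

\begin{theorem}\label{thm:generic}
\begin{enumerate}
\item The complexes \eqref{eq:cx} of Morita equivalent proper actions are
chain homotopy equivalent, by maps and homotopies that are continuous in
every Whitney $C^r$ topology.
\item In the Whitney $C^\infty$ topology, a union of isomorphism classes
is residual in $\Gamma(TM)^G$ if and only if its set of normal forms is
residual in $\cN$. Consequently a property of isomorphism classes is
generic for one of two Morita equivalent actions if and only if it is
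generic for the other.
\end{enumerate}
\end{theorem}

The proof of (1) is Lerman's argument in a global form; the substance of
this paper is Theorem~\ref{thm:main}. Let us compare it with earlier work.
Klajbor-Goderich \cite{KG} showed that passing between a tube and a slice
preserves open dense sets up to isomorphism. Without topologies, Morita
invariance is known for all Lie groupoids \cite{Hep,CMS,BL,OW}. These
results compare one complex with another and do not split either of them.
On a representation $\partial$ is multiplication by a polynomial matrix.
So its image is closed for the compact-open $C^\infty$ topology by
Malgrange's theorem \cite{Mal}, and the division theorem of Bierstone and
Schwarz \cite{BS} gives a continuous linear right inverse {\em defined on
the image}. The general theory does not give the sharp loss, and it cannot
give a projection onto the image. For instance the ideal $(x^2+y^2)$ is
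not complemented in $C^\infty(\R^2)$: the quotient is an infinite product
of lines, and a splitting would give it a continuous norm. Splitting
theorems for Koszul complexes can be found in \cite{DJ}.

Section~\ref{sec:poly} contains an algebraic fact about polynomial vector
fields. In Section~\ref{sec:nf} we construct $h$ and prove
Theorems~\ref{thm:main} and~\ref{thm:sharp}. The construction borrows the
dyadic partition of unity from Whitney \cite{Wh} and the idea of matching
polynomials of all degrees by rescaling from Seeley \cite{See}.
Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}, and
Section~\ref{sec:groupoid} treats proper Lie groupoids. All manifolds are
Hausdorff and second countable.

\section{Isomorphic vector fields and polynomials}\label{sec:poly}

In this section $V$ is an orthogonal representation of a compact Lie group
$H$. We write $A=\R[V]^H$ and $c=\dim A=\dim V/H$, and $A_+$ is the ideal
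of invariants that vanish at $0$. For a representation $E$ we denote by
$\cP(E)$ the finitely generated $A$-module of equivariant polynomial maps
$V\to E$. Here $(\partial\psi)(v)=\psi(v)v$. We will prove that the
phenomenon of Example~\ref{ex:su2} is confined to degree one.

\begin{proposition}\label{prop:poly}
Let $X\in\cP(V)$ be homogeneous of degree $d\ge2$. If the restriction of
$X$ to $V\setminus0$ is inner, then $X\in\partial\cP(\fh)$.
\end{proposition}

A solution $\psi$ of $\psi(v)v=X(v)$ can be averaged over $H$. So we
assume for the rest of the section that {\em $H$ is connected}. Then the
real irreducible factors of an invariant are invariant. We use the
following standard facts.
\begin{enumerate}
\item[(a)] Every closed $H_\CC$-orbit in $V_\CC$ contains a point $z$
whose stabilizer is $L_\CC$ for a closed subgroup $L\subset H$. Every
$z\in V$ is such a point, with $L=H_z$. The values at $z$ of the elements
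of $\cP(E)$ span $E_\CC^L$. (See \cite{Sch}.)
\item[(b)] If $K$ is a principal stabilizer and $N$ is its normalizer,
then restriction $A\to\R[V^K]^N$ is an isomorphism \cite{LR}.
\item[(c)] The ring of invariants of a representation of a compact group
is Cohen--Macaulay \cite{HR}, and its Hilbert series has degree $\le0$
\cite{Kempf}. Hence its local cohomology at the graded maximal ideal
vanishes in positive degrees.
\item[(d)] If a derivation of a finitely generated $\R$-algebra preserves
an ideal, it preserves the minimal primes over that ideal \cite{Sei}.
\item[(e)] A system of linear equations with polynomial coefficients that
has a smooth solution near $v\in V$ has a rational solution regular at
$v$. (Take Taylor series and use faithful flatness of completion.)
\end{enumerate}

For a subgroup $L$ let $\fp_L\subset A$ be the prime ideal of invariants
that vanish on $V^L$. If $L=H_u$ is a stabilizer, we write the slice
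representation at $u$ as $\nu^L\oplus W$ with $W^L=0$. The stratum of $u$
in $V/H$ has dimension $\dim\nu^L$, so $\fp_L$ has height $\dim W/L$. Call
an ideal of $A$ {\sf stable} if it is preserved by differentiation along
every $Y\in\cP(V)$.

\begin{lemma}\label{lem:stable}
Every stable prime ideal $\fp$ equals $\fp_L$ for the stabilizer $L$ of a
point of $V$.
\end{lemma}

\begin{proof}
Let $Z\subset V_\CC$ be the zero set of $\fp$. Take a closed orbit in $Z$,
with $z$ and $L$ as in (a). The holomorphic flows of the fields
$Y\in\cP(V)$ preserve $Z$ and $V^L_\CC$, and the vectors $Y(z)$ span
$V_\CC^L$. So $Z$ contains an open subset of $V^L_\CC$, and
$\fp\subset\fp_L$. There are finitely many orbit types, so the points of
one type are Zariski dense in $V^L$. If $L'\supset L$ is the stabilizer of
one of these points, then $\fp_L=\fp_{L'}$.

As the closed orbit varies we obtain finitely many ideals
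$\fp_{L'}\supset\fp$. An element of their intersection vanishes on every
closed orbit in $Z$, hence on $Z$. By the Nullstellensatz and averaging it
lies in $\fp$. Since $\fp$ is prime, it equals one of the $\fp_{L'}$.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $\cI\subset\cP(V)$ be the submodule of fields that are inner on
$V\setminus0$. Then a power of $A_+$ annihilates $\cI/\partial\cP(\fh)$.
\end{lemma}

\begin{proof}
For invariant $Y$ we have $[Y,\partial\psi]=\partial(Y\psi)$, so $\cI$ and
$\partial\cP(\fh)$ are preserved by brackets with $\cP(V)$. The identity
$(Yf)X=[Y,fX]-f[Y,X]$ shows that the annihilator $\mathfrak a$ of the
quotient is stable. Let $X\in\cI$ and $v\neq0$. By (e) there are
polynomials $g$ and $\eta:V\to\fh$ with $g(v)\ne0$ and
$g(x)X(x)=\eta(x)x$. Multiplying by $g$ and averaging, we get $f\in A$
with $f(v)>0$ and $fX\in\partial\cP(\fh)$. As $\cI$ is finitely generated,
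$\mathfrak a$ has no zeros in $V\setminus 0$. By (d) and
Lemma~\ref{lem:stable}, a minimal prime over $\mathfrak a$ is $\fp_L$ with
$V^L=0$, that is, it is $A_+$.
\end{proof}

Next we look at the strata of codimension one.

\begin{lemma}\label{lem:sphere}
Let a compact group $L$ act orthogonally on $W$ and transitively on its
unit sphere $\Sigma$, and let $\xi:\Sigma\to\fl$ be equivariant.
\begin{enumerate}
\item If $j\ge1$ and $\xi(-w)=(-1)^j\xi(w)$, then $\xi$ is the restriction
of a homogeneous polynomial of degree $j$.
\item Suppose that $\xi$ is even and nonconstant and that $\xi(w)w=0$.
Then the center of the image of $\fl$ in $\mathfrak{so}(W)$ is spanned by
a complex structure $J$. Moreover $\xi(w)$ acts on $W$ as $J$ times a
nonzero semidefinite symmetric operator that commutes with $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear if $\dim W=1$. Otherwise write $\fl=\fl_0\oplus\fl_1$, where
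$\fl_0$ is the kernel of the representation and $\fl_1$ is an
$L$-invariant complementary ideal. The group generated by $\fl_1$ is
transitive on $\Sigma$, so the $\fl_0$-component of $\xi$ is constant. The
$\fl_1$-component is determined by its value at one point, and that value
centralizes the stabilizer of the point. By the classification of
transitive actions on spheres \cite[7.13]{Besse}, this component is a
linear combination of the following maps:
\[
\begin{array}{l|l|l}
\fl_1 & W & \text{equivariant maps }\Sigma\to\fl_1\\ \hline
\mathfrak{so}(3) & \R^3 & w\times(\cdot)\\
\mathfrak{su}(n),\ n\ge3 & \CC^n & i(ww^*-1/n)\\
\mathfrak{u}(n) & \CC^n & iww^*,\quad J=i\\
\mathfrak{sp}(n) & \HH^n & wxw^*\quad (x\in\operatorname{Im}\HH)\\
\mathfrak{sp}(n)\oplus\mathfrak u(1) & \HH^n &
 wiw^*,\quad J=\text{right multiplication by }i .
\end{array}
\]
In the other cases ($\mathfrak{so}(n)$ with $n\ge4$,
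$\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$, $\fg_2$, $\mathfrak{spin}(7)$,
$\mathfrak{spin}(9)$) the centralizer is zero. All the maps listed have
degree at most $2$, and (1) follows on multiplying by powers of $|w|^2$.
In (2) the only possibilities are nonzero multiples of $J-iww^*$ in the
third row and of $J-wiw^*$ in the last. These are $J$ times symmetric
operators with eigenvalues in $\{0,1,2\}$.
\end{proof}

Fix a principal stabilizer $K$, with normalizer $N$. Put
\[
U=V^K,\qquad \fz=\fk^K,\qquad A'=\R[U]^{N^0},
\]
where $N^0$ is the identity component. By (b), $A'$ is a finite extension
of $A$. The group $N^0$ acts trivially on $\fz$, the Lie algebra of the
center of $K$, because a torus has a discrete automorphism group.

A {\sf wall} is a stabilizer $L=H_u$ such that $L$ is transitive on the
unit sphere of $W$ and $K=L_{w_0}$ for some unit vector $w_0\in W$. Every
stabilizer $L$ with $\fp_L$ of height one is conjugate to a wall. An
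element of a wall $L$ that takes $w_0$ to $-w_0$ lies in $N$. We call the
wall {\sf special} if $\fz^{N\cap L}\not\subset\fh^L$, and we define
\[
\cK'=\{\zeta\in A'\otimes\fz \;:\; \zeta(V^L)\subset\fh^L
\text{ for every special wall }L\}.
\]
The finite group $N/N^0$ acts on $\cK'$.

\begin{lemma}\label{lem:kernel}
Restriction to $U$ is an isomorphism from
$\cK=\ker(\partial:\cP(\fh)\to\cP(V))$ onto $(\cK')^N$.
\end{lemma}

\begin{proof}
An element of $\cK$ takes values in $\fz$ on the open subset of $U$ where
the stabilizer is $K$, hence on all of $U$. It maps $V^L$ to $\fh^L$ by
equivariance. Restriction is injective since $H\cdot U=V$.

Conversely, let $\zeta\in(\cK')^N$. Then $\zeta(V^L)\subset\fh^L$ for {\em
all} walls, because $\zeta(V^L)\subset\fz^{N\cap L}$. Let $\hat\zeta$ be
the $H$-equivariant extension of $\zeta$ to the principal stratum of $V$.
We must show that it is a polynomial.

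First, it is rational. By (a) there are $\psi_1,\dots,\psi_n\in\cP(\fh)$
whose values at a point with stabilizer $K$ form a basis of $\fh^K$. By
(b), $\langle\hat\zeta,\psi_i\rangle\in A$. By Cramer's rule
$\det(\langle\psi_i,\psi_j\rangle)\,\hat\zeta$ is a polynomial. Note that
this denominator does not depend on $\zeta$.

Second, $\hat\zeta$ extends smoothly across any point $u$ whose stabilizer
$L$ is a wall. For $y\in\nu^L$ write
$\zeta(u+y+tw_0)=\sum_jt^j\zeta_j(y)$. For $l\in L$, small $y$ and small
$t>0$,
\[
\hat\zeta(u+y+t\,lw_0)=\sum_j t^j\,Ad(l)\zeta_j(y).
\]
The term with $j=0$ is $\zeta_0(y)\in\fh^L$. By $N$-equivariance the map
$lw_0\mapsto Ad(l)\zeta_j(y)$ has parity $(-1)^j$. So the other terms are
polynomials in $(y,t\,lw_0)$ by Lemma~\ref{lem:sphere}(1). Thus
$\hat\zeta$ is smooth on a slice at $u$, and therefore near $u$.

Suppose now that some $\hat\zeta$ has a pole along a real irreducible
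factor $f$ of the common denominator. Choose $\zeta$ so that the order of
this pole is maximal. A field $Y\in\cP(V)$ is tangent to $U$ and to every
$V^L$, so $Y\zeta\in(\cK')^N$ and $Y\hat\zeta=\widehat{Y\zeta}$.
Maximality forces $f$ to divide $Yf$. Hence $fA$ is a stable prime of
height one. By Lemma~\ref{lem:stable}, $f$ vanishes at a point $u$ whose
stabilizer is a wall. But $\hat\zeta$ is regular at $u$ by the previous
paragraph and (e), a contradiction.
\end{proof}

The divisibility of $\langle\nabla f,\nabla g\rangle$ by the equation $f$
of a wall, used in the next proof, is the ``boundary condition'' of
Sartori and Talamini \cite{ST}.

\begin{lemma}\label{lem:walls}
For each special wall $L$, the ideal of elements of $A'$ vanishing on
$V^L$ is generated by one irreducible homogeneous polynomial. Finitely
many ideals $(f_1),\dots,(f_s)$ arise in this way, and $f_1,\dots,f_s$ are
part of a homogeneous system of parameters of $A'$. If $s=c$, or if $s=1$
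and $c=2$, then $A'$ is a polynomial ring on homogeneous generators that
include $f_1,\dots,f_s$.
\end{lemma}

\begin{proof}
Let $L$ be special and $\zeta\in\fz^{N\cap L}\setminus\fh^L$.
Lemma~\ref{lem:sphere}(2) applies to $lw_0\mapsto Ad(l)\zeta$. We view $J$
as a central element of $\fl_1$ and choose its sign so that $J\inv\zeta$
is positive semidefinite on $W$. The group $K$ fixes $\zeta$ and preserves
$\R J$, and $\operatorname{tr}_W(J\zeta)\ne0$. So $K$ fixes $J$, and
$\exp(\R J)\subset N^0\cap L$.

For a representation $E$ of $K$ let $E^+\subset E_\CC$ be the sum of the
eigenspaces of $\zeta$ with eigenvalues in $i\R_{>0}$. For $x\in U$ the
map $\fh\to V$, $\xi\mapsto\xi x$, commutes with $\zeta$. If $H_x=K$, then
$\zeta$ acts trivially on its kernel and cokernel, so it maps $\fh^+$
isomorphically onto $V^+$. Hence $p(x)=\det(\fh^+\to V^+)$ is a nonzero
homogeneous complex polynomial on $U$. It transforms under $N^0$ by the
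character $\chi=\det_{V^+}/\det_{\fh^+}$. As representations of $L$ we
have $V\oplus\fl\simeq\fh\oplus W\oplus\nu^L$, and $J$ is central in
$\fl$. Therefore
\[
d\chi(J)=\operatorname{tr}_{W^+}J=i\dim W^+\ne0 .
\]
The irreducible factors of $p$ also transform by characters of $N^0$, and
for one of them, $p_L$, the character is nontrivial on $\exp(\R J)$. Then
$p_L$ vanishes on $V^L$ and is not proportional to $\bar p_L$. So
$f_L=p_L\bar p_L\in A'$ is irreducible over $\R$. The ideal of $V^L$ in
$A'$ is a prime lying over $\fp_L$, so it has height one. It contains the
prime $f_LA'$, and therefore equals it.

Let $f_i=p_i\bar p_i$, $1\le i\le s$, generate distinct ideals of this
kind, and let $\chi_i$ be the character of $p_i$. These characters are
independent. Indeed, suppose $\prod\chi_i^{a_i}=1$. After exchanging some
$p_i$ with $\bar p_i$ we may assume that all $a_i\ge0$. If $a_j>0$, the
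invariant $\prod p_i^{a_i}$ vanishes on the subspace $V^L$ belonging to
$f_j$. Its real and imaginary parts are then divisible by $f_j$, so it is
divisible by $\bar p_j$, which contradicts unique factorization. It
follows that the image of $N^0$ in $O(U)$ has a center of dimension at
least $s$. By Schur's lemma $U$ has at least $s$ irreducible summands. It
has at most $c$, since their squared norms are independent invariants.
Thus $s\le c$, and from now on we take the list $f_1,\dots,f_s$ to be
complete.

The gradient of $f_j=|p_j|^2$ on $U$ vanishes on the corresponding $V^L$.
So
\[
D_jg=\langle\nabla f_j,\nabla g\rangle/f_j
\]
defines a derivation of $A'$ of degree $-2$. For $i\ne j$ the polynomial
$\langle\nabla f_i,\nabla f_j\rangle$ is divisible by $f_if_j$ and has
smaller degree. Hence $D_jf_i=0$. Let $\deg f_j=2m$, and let $x$ be a
maximum point of $f_j$ on the unit sphere. Along the ray through $x$ the
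gradient of $f_j$ is radial, so
$(D_jg)(tx)=\frac{2m}{t}\frac{d}{dt}g(tx)$. Therefore $D_j^mf_j$ is a
nonzero constant. By (d), a minimal prime over $(f_1,\dots,f_{j-1})$ is
preserved by $D_j$, so it cannot contain $f_j$. By induction
$\dim A'/(f_1,\dots,f_s)=c-s$, and the $f_i$ are part of a system of
parameters.

For the last assertion suppose first that $U=U_1\oplus\dots\oplus U_c$
with each $U_j$ nonzero and $N^0$-invariant. The principal orbits have
codimension $c$, so they are components of products of spheres. Thus $A'$
is freely generated by the $|x_j|^2$, where $|x_j|^2$ is replaced by a
linear coordinate if $\dim U_j=1$. Since $D_i|x_j|^2$ is a constant, $f_i$
is homogeneous in each $x_j$. It is therefore a monomial in the generators
and, being irreducible, a multiple of one of them.

The only remaining case is $s=1$, $c=2$ with $U$ irreducible. Then the
center of the image of $N^0$ contains the circle of complex scalars, so
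$A'$ is concentrated in even degrees. The ring $A'/(f_1)\subset\R[V^L]$
has dimension one. If $g$ is a homogeneous element of it of degree $2j$,
then the real rational function $g/|x|^{2j}$ is algebraic over $\R$, hence
constant. So $A'=\R[f_1,|x|^2]$.
\end{proof}

Write $\lc^j$ for local cohomology with support in $A_+$. For graded
$A'$-modules it can equally be computed over $A'$, or over the ring
generated by a system of parameters of $A'$.

\begin{lemma}\label{lem:vanish}
If $c\ge2$, then $\lc^2(\cK)$ vanishes in positive degrees.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, $\cK$ is a direct summand of $\cK'$, so it is
enough to treat $\cK'$. By Lemma~\ref{lem:walls} there are subspaces
$\fz_i\subset\fz$ with
\[
\cK'=\ker\Big(A'\otimes\fz\to\bigoplus_{i=1}^s
A'/(f_i)\otimes\fz/\fz_i\Big).
\]
Let $\cK_0$ be the same kernel with $B=\R[f_1,\dots,f_s]$ in place of
$A'$. If $s\le1$, it is free. If $s\geq2$, it has depth at least $2$,
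because $(B\otimes\fz)/\cK_0$ embeds in a module of positive depth.
Complete the $f_i$ to a system of parameters by
$\theta_1,\dots,\theta_{c-s}$. By (c), $A'$ is free over $B[\theta]$, so
$\cK'$ is a sum of shifted copies of $\cK_0[\theta]$. Its depth is thus at
least $\min(s,2)+c-s$. Hence $\lc^2(\cK')=0$ unless $s=c$, or $c=2$ and
$s\le1$.

If $s=0$, then $\cK'=A'\otimes\fz$ and (c) applies. In the other cases
$A'=\R[x_1,\dots,x_c]$ with $x_i=f_i$ for $i\le s$. Then $\cK'$ is
$\Z^c$-graded, and its part of multidegree $a\geq 0$ is
$x^a\otimes\bigcap_{i\le s,\,a_i=0}\fz_i$. When $a_i\ge1$, multiplication
by $x_i$ maps the part of multidegree $a$ bijectively onto the next one.
The same then holds in the \v Cech complex on $x_1,\dots,x_c$, and so in
$\lc^2(\cK')$. But there $x_i$ acts locally nilpotently. So $\lc^2(\cK')$
vanishes in every multidegree with a positive entry.
\end{proof}

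\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Let $X=\partial\psi$ on $V\setminus0$. If $\dim V\le1$, then $X=0$. If
$\dim V\geq 2$ and $c=1$, then $H$ is transitive on the unit sphere. By
Lemma~\ref{lem:sphere}(1) the map $\frac12(\psi(w)+(-1)^{d-1}\psi(-w))$ on
the sphere extends to a homogeneous polynomial $\phi$ of degree $d-1$, and
$\partial\phi=X$.

Let $c\ge2$. Two nonproportional irreducible homogeneous invariants form a
regular sequence on $\R[V]\otimes\fh$, hence on its summand $\cP(\fh)$. So
$\lc^1(\cP(\fh))=0$. Also $\lc^0(\cP(V))=0$. The long exact sequences give
injections
\[
\lc^0\big(\cP(V)/\partial\cP(\fh)\big)\hookrightarrow
\lc^1(\partial\cP(\fh))\hookrightarrow \lc^2(\cK),
\]
whose composite lowers degrees by one. By Lemma~\ref{lem:torsion} the
class of $X$ lies in the first group. Its image has degree $d-1>0$, so it
is zero by Lemma~\ref{lem:vanish}.
\end{proof}

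\section{Normal forms for invariant vector fields}\label{sec:nf}

We write $\|\cdot\|_{r,F}$ for the $C^r$ norm over a set $F$. The
estimates to be proved are
\begin{equation}\label{eq:est}
\|hX\|_{r,F}+\|\partial hX\|_{r+1,F}\le C\|X\|_{r+1,F'},\qquad
\|h\partial\psi\|_{r,F}\le C\|\psi\|_{r,F'}\qquad(r=0,1,2,\dots),
\end{equation}
where $C$ may depend on $r$ and $F$.

\begin{proposition}\label{prop:local}
Let $R$ be an orthogonal representation of a compact Lie group $H$. There
is a linear map $h$ from the compactly supported invariant vector fields
on $R$ to $C^\infty(R,\fh)^H$ with the following properties. For compactly
supported $X$ and $\psi$ we have $\partial h\partial\psi=\partial\psi$,
and \eqref{eq:est} holds for every compact $F$, with $F'=R$.
\end{proposition}

The proposition is proved by induction, together with its global
consequence.

\begin{lemma}\label{lem:glue}
Suppose that Proposition~\ref{prop:local} holds for all the slice
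representations of a proper $G$-manifold $M$. Then Theorem~\ref{thm:main}
holds for $M$. Moreover, for every compact $F\subset M$ there is a compact
$F'\subset M$ for which \eqref{eq:est} holds.
\end{lemma}

\begin{proof}
Every orbit has a neighborhood $G\times^HR$, where $R$ is the slice
representation. As in \cite[Section~4]{L}, choose an $H$-invariant
splitting $\fg=\fh\oplus\fm$, so that $TM|_R=TR\oplus\fm$. Restriction to
$R$ identifies the complex of the tube with
\begin{equation}\label{eq:tube}
\partial\oplus \mathrm{id}:\ C^\infty(R,\fh)^H\oplus C^\infty(R,\fm)^H\to
\Gamma(TR)^H\oplus C^\infty(R,\fm)^H .
\end{equation}
At a point of $R$, the $r$-jet of an invariant section and the $r$-jet of
its restriction determine each other, with locally uniform bounds.

Choose countably many tubes $G\times^{H_i}R_i$ and smooth invariant
functions $\chi_i$ with $\sum\chi_i^2=1$, such that the supports $F_i$ of
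the $\chi_i$ are locally finite and each $F_i$ is the saturation of a
compact subset of $R_i$. On the $i$th tube let $h_i$ be the direct sum of
the operator of Proposition~\ref{prop:local} and the identity. Put
\[
hX=\sum_i\chi_i\,h_i(\chi_iX).
\]
Since $\partial$ commutes with multiplication by invariant functions,
$\partial h\partial\psi=\sum\chi_i\partial(\chi_i\psi)=\partial\psi$. For
the same reason $\partial h=\sum\chi_i(\partial h_i)\chi_i$ and
$h\partial=\sum\chi_i(h_i\partial)\chi_i$. The $i$th term of $h$ is
supported in $F_i$ and satisfies \eqref{eq:est} with $F=F'=F_i$ and some
constant $C_{i,r}$. This gives the last assertion. Given $\epsilon$ as in
Definition~\ref{def:top}, local finiteness lets us choose a positive
continuous invariant function $\epsilon'$ with
$\epsilon'<2^{-i}C_{i,r}\inv\min_{F_i}\epsilon$ on $F_i$ for all $i\ge1$.
Each of the three operators then maps the relevant
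$\epsilon'$-neighborhood of $0$ into the $\epsilon$-neighborhood. This
proves (i)--(iii) for finite $r$, and the case $r=\infty$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Descending chains of compact Lie groups terminate, so we may assume the
proposition for all proper closed subgroups of $H$. Write
$R=\R^k\times V$ with $\R^k=R^H$, and denote points by $x=(y,v)$. If
$V=0$, take $h=0$. Otherwise let $R^\circ=\R^k\times(V\setminus0)$. All
stabilizers on $R^\circ$ are proper subgroups, so Lemma~\ref{lem:glue}
gives an operator $h^\circ$ for the $H$-manifold $R^\circ$. We will
correct $h^\circ$ so that it takes polynomials to polynomials, and then
apply it at every scale.

\smallskip\noindent{\em Step 1: polynomials.}
Let $\cP_l$ be the space of invariant polynomial vector fields on $R$ that
are homogeneous of degree $l$. Let $\cI$ be the space of all
$\partial\psi$ with $\psi:R\to\fh$ an equivariant polynomial. Working
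degree by degree, choose a linear map $\hp:\cP(V)\to\cP(\fh)$ of degree
$-1$ with $\partial\hp\partial=\partial$. Extend it $\R[y]$-linearly to
$\bigoplus_l\cP_l$, by zero on the fields with values in $\R^k$. Then
$\partial\hp$ is the identity on $\cI$.

For $\rho\in2^\Z$ and $b\in\rho\Z^k$ consider the equivariant map
$\gamma(y,v)=(b+\rho y,\rho v)$. The pullbacks
$\gamma^*X=\rho\inv X\circ\gamma$ and $\gamma^*\psi=\psi\circ\gamma$
commute with $\partial$ and with $\hp$. We write $\gamma_*$ for their
inverses.

\smallskip\noindent{\em Step 2: a substitute for Taylor coefficients.}
We claim that for each $l\geq 0$ there are a ball $B$ and a linear map
$\pi_l:\Gamma(TR)^H\to\cP_l$ such that
\begin{gather}
\pi_l=\mathrm{id}\ \text{ on }\cP_l,\qquad
\pi_l=0\ \text{ on }\cP_j\text{ for }j<l,\qquad
\pi_l(\operatorname{im}\partial)\subset\cI,\label{eq:pi1}\\
|\pi_lX|\le C\|X\|_{1,B},\qquad
|\pi_l\partial\psi|\le C\|\psi\|_{0,B}.\label{eq:pi2}
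\end{gather}
Consider the following linear conditions on an invariant field $X$:
\begin{itemize}
\item $(X-\partial h^\circ X)(x)=0$, for each $x\in R^\circ$;
\item $D_vX(y,0)$ lies in the image of $\fh^H\to\mathfrak{so}(V)$, for
each $y\in\R^k$.
\end{itemize}
Each is given by functionals that are bounded by the $C^1$ norm on some
ball. Inner fields satisfy them all, since $D_v(\partial\psi)(y,0)$ is the
action of $\psi(y,0)\in\fh^H$ (cf.\ \cite[Theorem~1.9]{L}).

Conversely, let a polynomial field $X$ satisfy them. It is inner on
$R^\circ$, so $X=\sum y^\alpha X_{\alpha,d}(v)$ with
$X_{\alpha,d}\in\cP(V)$ homogeneous of degree $d$. Here $d\geq1$, as
$V^H=0$. Each $X_{\alpha,d}$ is a linear combination of fields
$v\mapsto X(y,tv)$ with $t>0$, so it is inner on $V\setminus0$. It lies in
$\partial\cP(\fh)$ by Proposition~\ref{prop:poly} if $d\ge2$, and by the
second condition if $d=1$. Thus $X\in\cI$.

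Write $\cP_{\le l}=\cI_{\le l}\oplus\mathcal C$, where
$\cI_{\le l}=\cI\cap\cP_{\le l}$. Finitely many of the functionals above
cut out $\cI_{\le l}$ in $\cP_{\le l}$. From them we build a linear map
$\pi':\Gamma(TR)^H\to\mathcal C$ that is the identity on $\mathcal C$ and
vanishes on $\operatorname{im}\partial$. Using evaluations at finitely
many points, we extend the projection $\cP_{\le l}\to\cI_{\le l}$ to a
linear map $\pi'':\Gamma(TR)^H\to\cI_{\le l}$. Since $\cI$ is graded, the
degree $l$ component of $\pi'+\pi''$ satisfies \eqref{eq:pi1} and
\eqref{eq:pi2}.

For $t\ge1$ the map $\pi_l^tX=t^{-l}\pi_l(X(t\,\cdot))$ again satisfies
\eqref{eq:pi1}. Write $[\sigma]_r=\sup_R|D^r\sigma|$. Then
\begin{equation}\label{eq:small}
|\pi^t_lX|\le C_l\,t\inv[X]_{r+1},\qquad
|\pi_l^t\partial\psi|\le C_l\,t\inv[\psi]_r\qquad (0\le r\le l-2).
\end{equation}
Indeed, by \eqref{eq:pi1} we may subtract from $X$ and $\psi$ their Taylor
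polynomials at $0$ of degrees $r$ and $r-1$ respectively. After that
$\|X(t\,\cdot)\|_{1,B}\le Ct^{r+1}[X]_{r+1}$ and
$\|\psi(t\,\cdot)\|_{0,B}\le Ct^r[\psi]_r$. Now use \eqref{eq:pi2} and
$(\partial\psi)(t\,\cdot)=t\,\partial(\psi(t\,\cdot))$.

\smallskip\noindent{\em Step 3: the operator at unit scale.}
Let $\Omega=\{|y|_\infty<1,\ \frac12<|v|<2\}$. We define maps
$h_l:\Gamma(TR)^H\to C^\infty(R^\circ,\fh)^H$ recursively by
\[
h_{-1}=h^\circ,\qquad e_l=(\hp-h_{l-1})|_{\cP_l},\qquad
h_l=h_{l-1}+e_l\circ\pi_l^{t_l}.
\]
The map $e_l$ has a finite-dimensional domain and does not depend on
$t_l$. So by \eqref{eq:small} we can choose $t_l$ so large that
\begin{equation}\label{eq:tail}
\|e_l\pi^{t_l}_lX\|_{l,\Omega}\le2^{-l}[X]_{r+1},\qquad
\|e_l\pi_l^{t_l}\partial\psi\|_{l,\Omega}\le2^{-l}[\psi]_r
\qquad(0\le r\le l-2).
\end{equation}
By \eqref{eq:pi1} and induction, $h_l=\hp$ on $\cP_{\le l}$. Also
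$\partial h_l\partial=\partial$ on $R^\circ$: if this holds for $h_{l-1}$,
then $\partial e_l$ vanishes on $\cI\cap\cP_l$, which contains
$\pi_l^{t_l}(\operatorname{im}\partial)$. By \eqref{eq:pi2}, each $h_l$
satisfies \eqref{eq:est} with $F=\Omega$ and with $F'$ a ball depending on
$l$.

From now on $X$ and $\psi$ are sums of a compactly supported equivariant
map and a polynomial one. Then $[X]_{r+1}<\infty$ for large $r$. By
\eqref{eq:tail} the limit $h_\infty X=\lim_l h_lX$ exists in every $C^j$
norm on $\Omega$. On $\Omega$ we have
$\partial h_\infty\partial=\partial$, and $h_\infty=\hp$ on all
polynomials.

Fix $r$. Suppose that the $r$-jet of $X$ vanishes at some point of the
cube $Q=\{|y|_\infty\le1\}\times0$, and likewise the $(r-1)$-jet of $\psi$
(no condition if $r=0$). Then
\begin{equation}\label{eq:unit}
\|h_\infty X\|_{r,\Omega}+\|\partial h_\infty X\|_{r+1,\Omega}
\le C_r[X]_{r+1},\qquad
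\|h_\infty\partial\psi\|_{r,\Omega}\le C_r[\psi]_r .
\end{equation}
For $h_{r+1}$ in place of $h_\infty$ this follows from \eqref{eq:est} and
Taylor's formula. The difference $h_\infty-h_{r+1}$ is controlled by
\eqref{eq:tail}.

\smallskip\noindent{\em Step 4: all scales.}
The sets $\gamma(\Omega)$ cover $R^\circ$ with bounded multiplicity, and
$\rho/2<|v|<2\rho$ on $\gamma(\Omega)$. Let $\beta\geq 0$ be a smooth
invariant function with compact support in $\Omega$ that is positive on
$\{|y|_\infty\le\frac12,\ \frac23\le|v|\le\frac43\}$. Dividing the
functions $\beta\circ\gamma\inv$ by their sum gives an invariant partition
of unity $\{\chi_\gamma\}$ on $R^\circ$ with
$|D^j\chi_\gamma|\le C_j|v|^{-j}$. On $R^\circ$ define
\[
hX=\sum_\gamma\chi_\gamma\cdot\gamma_*h_\infty\gamma^*X .
\]
Then $\partial h\partial=\partial$ on $R^\circ$, and $h=\hp$ on
polynomials.

Let $X$ and $\psi$ have compact support, and fix $r$ and
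$x=(y,v)\in R^\circ$. Let $T_y$ and $T'_y$ be the Taylor polynomials of
$X$ and $\psi$ at $(y,0)$, of degrees $r$ and $r-1$. They are equivariant
because $(y,0)$ is fixed. If $x\in\gamma(\Omega)$, then
$\gamma\inv(y,0)\in Q$. So \eqref{eq:unit} applies to $\gamma^*(X-T_y)$
and $\gamma^*(\psi-T'_y)$, and
\[
[\gamma^*(X-T_y)]_{r+1}=\rho^r[X]_{r+1},\qquad
[\gamma^*(\psi-T'_y)]_r=\rho^r[\psi]_r .
\]
Since $hX-\hp T_y=h(X-T_y)$, and similarly for $\psi$, the Leibniz rule
gives
\begin{align*}
|D^j(hX-\hp T_y)(x)|&\le C_r|v|^{r-j}[X]_{r+1} &&(j\le r),\\
|D^j(\partial hX-\partial\hp T_y)(x)|&\le C_r|v|^{r+1-j}[X]_{r+1}
 &&(j\le r+1),\\
|D^j(h\partial\psi-\hp\partial T'_y)(x)|&\le C_r|v|^{r-j}[\psi]_r
 &&(j\le r).
\end{align*}
Here the base point of the Taylor polynomials is held fixed while
differentiating.

Take $r=j+1$ in the first line. The function
$(y,v)\mapsto D^j(\hp T_y)(y,v)$ is continuous on $R$, so $D^j(hX)$
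extends continuously to $R$. This holds for all $j$, so $hX$ extends to a
smooth equivariant map on $R$. By continuity
$\partial h\partial\psi=\partial\psi$ on $R$. Finally, for $x$ in a
compact set the coefficients of $T_y$ and $T'_y$ are bounded by
$C\|X\|_{r,R}$ and $C\|\psi\|_{r,R}$. So the three inequalities imply
\eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:local} and Lemma~\ref{lem:glue}. Since
$\partial h\partial=\partial$, the maps $1-h\partial$ and $1-\partial h$
are projections onto $\ker\partial$ and $\cN$, and
$(1-\partial h)\partial=0$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\partial=0$ on all slices, use the zero operator on each slice in the
proof of Lemma~\ref{lem:glue}. No derivative is lost.

Otherwise some slice representation $R$ carries an inner field $X\neq0$.
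After multiplying by an invariant cutoff we may assume that $X$ has
compact support. The inner fields $X_t=t^{r+1}X(\cdot/t)$ tend to $0$ in
$C^r$ as $t\to0$, and so do their extensions to $M$ by equivariance and by
zero. A continuous right inverse may be assumed to take $0$ to $0$. By
\eqref{eq:tube} it would give $\psi_t\in C^\infty(R,\fh)^H$ with
$\partial\psi_t=X_t$ and $\psi_t\to0$ in $C^r$ near the origin. Put
$\phi_t=t^{-r}\psi_t(t\,\cdot)$. Then $\partial\phi_t=X$, and
$D^r\phi_t\to0$ uniformly on every ball. By Taylor's formula $X$ is a
locally uniform limit of polynomials of degree at most $r$. So $X$ is a
nonzero polynomial with compact support, which is absurd.
\end{proof}

\section{Genericity and Morita equivalence}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(1) An invariant metric on $P$ gives a $G$-invariant connection form
$\theta$ on the principal $G'$-bundle $P\to M$. Put
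$\mathcal E=C^\infty(P,\fg')^{G\times G'}$. Then
\[
C^\infty(P,\fg\oplus\fg')^{G\times G'}=C^\infty(M,\fg)^G\oplus\mathcal E,
\qquad \Gamma(TP)^{G\times G'}\simeq\Gamma(TM)^G\oplus\mathcal E,
\]
and the differential of the complex of $P$ is
$(\psi,\eta)\mapsto(\partial\psi,\eta+\theta(\psi_P))$. After the shear
$(\psi,\eta)\mapsto(\psi,\eta+\theta(\psi_P))$ of its domain it becomes
$\partial\oplus\mathrm{id}_{\mathcal E}$. These identifications come from
equivariant bundle maps and from pullback along $P\to M$, and
$P/(G\times G')=M/G$. So they are homeomorphisms in every $C^r$ topology.
Thus the complex of $P$ is homotopy equivalent to that of $M$ and, by
symmetry, to that of $M'$.

(2) Put $\mathcal B=\operatorname{im}\partial$. By \eqref{eq:sum} a union
of isomorphism classes has the form $\mathcal A\times\mathcal B$ with
$\mathcal A\subset\cN$. It is residual if $\mathcal A$ is. Conversely,
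suppose that it contains $\bigcap_nO_n$ with each $O_n$ open and dense. By
the Banach--Mazur theorem \cite[8.33]{Kech} it is enough to give a
strategy for the second player, in the game of nested nonempty open sets
$U_1\supset U'_1\supset U_2\supset\cdots$ of $\cN$, which ensures that
$\bigcap U'_n\subset\mathcal A$.

Set $W_0=\mathcal B$. Given $U_n$, the second player chooses
$U'_n\subset U_n$ together with a set
\[
W_n=\{Y\in\mathcal B:\ |j^{r_n}(Y-Y_n)|\le\epsilon_n\}\subset W_{n-1}
\]
such that $U'_n\times W_n\subset O_n$. Here $Y_n\in\mathcal B$,
$r_n\ge n$, and $\epsilon_n\le2^{-n}$ is as in Definition~\ref{def:top}.
This is possible because $U_n\times W_{n-1}$ has nonempty interior. The
$Y_n$ converge locally uniformly with all derivatives to an invariant
field $Y$. By \eqref{eq:est}, $\partial hY=Y$. So $Y\in\bigcap W_n$, and
therefore $\bigcap U_n'\subset\mathcal A$.

For the last claim, $\cN$ is homeomorphic to the space of isomorphism
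classes, and by (1) a Morita equivalence induces a homeomorphism between
these spaces.
\end{proof}

\section{Relation with vector fields on stacks}\label{sec:groupoid}

Let $\scG\rightrightarrows M$ be a Lie groupoid, and let $A=\ker ds|_M$
now denote its Lie algebroid. Vector fields on the stack presented by
$\scG$ are described by the complex
\[
\delta:\Gamma(A)\to\scX(\scG),\qquad
\delta a(g)=a(t(g))\cdot0_g\cdot a(s(g))\inv,
\]
where $\scX(\scG)$ is the space of multiplicative vector fields and the
product is taken in $T\scG$ \cite{Hep,BL,OW}. Our splitting holds for
every separated stack, whether or not it is a global quotient.

\begin{theorem}\label{thm:groupoid}
Let $\scG$ be a proper Lie groupoid. There is a linear map
$h:\scX(\scG)\to\Gamma(A)$ with $\delta h\delta=\delta$ that has the
properties (i)--(iii) of Theorem~\ref{thm:main} for the compact-open $C^r$
topologies.
\end{theorem}

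\begin{proof}
Call a complex {\sf good} if it admits such an $h$. Goodness is preserved
by isomorphisms that are homeomorphisms in every compact-open $C^r$
topology; all the isomorphisms below are of this kind. It is also
preserved by adding or removing a summand of the form
$\mathcal E\xrightarrow{\mathrm{id}}\mathcal E$.

First let $\scG$ be the action groupoid of a representation $R$ of a
compact group $H$. We use Hepworth's averaging argument \cite{Hep}. In the
left trivialization, the $H$-component $\phi:H\times R\to\fh$ of a
multiplicative field $X$ satisfies
$\phi(kg,x)=Ad(g\inv)\phi(k,gx)+\phi(g,x)$. The $H$-component of
$\delta a$ is $Ad(g\inv)a(gx)-a(x)$. The fields with $\phi=0$ are the
invariant vector fields on $R$, and $X+\delta a$ is one of them if
$a(x)=\int_H\phi(k,x)\,dk$. Hence the complex is the sum of \eqref{eq:cx}
and a copy of the identity on the space of those $a$ whose equivariant
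average is zero. It is good by \eqref{eq:est}.

Next we check that goodness is Morita invariant. Let $P$ be a principal
$\scG$-$\scG'$ bibundle. Let $\mathcal Z$ be the space of triples
$(X,Z,X')$ with $X$ and $X'$ multiplicative, $Z\in\Gamma(TP)$ and
$Z(gpg')=X(g)\cdot Z(p)\cdot X'(g')$. Since $TP$ is a principal bibundle,
a pair $(X,Z)$ with $Z(gp)=X(g)\cdot Z(p)$ extends to a unique triple. The
triples with $X=0$ are $(0,a'_P,\delta a')$ with $a'\in\Gamma(A')$, where
$a'_P$ denotes the infinitesimal action.

The projection $\mathcal Z\to\scX(\scG)$ has a linear section that loses
no derivatives. To construct it, take a local section of the principal
$\scG$-bundle $P\to M'$. Along it, lift the base field of $X$ by an
Ehresmann connection for $P\to M$. Extend by $Z(gp)=X(g)\cdot Z(p)$, and
patch with a partition of unity on $M'$. So
$\mathcal Z\simeq\scX(\scG)\oplus\Gamma(A')$. After a shear as in
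Section~\ref{sec:generic}, the complex
\[
\Gamma(A)\oplus\Gamma(A')\to\mathcal Z,\qquad
(a,a')\mapsto(\delta a,\,a_P+a'_P,\,\delta a')
\]
is the sum of the complex of $\scG$ and the identity of $\Gamma(A')$.
Symmetrically, it is the sum of the complex of $\scG'$ and the identity of
$\Gamma(A)$.

Finally, by the linearization theorem of Weinstein and Zung (see
\cite{CS}), $M$ is covered by saturated open sets $O_i$ such that
$\scG|_{O_i}$ is Morita equivalent to the action groupoid of a
representation of a compact group. So each $\scG|_{O_i}$ has an operator
$h_i$. Let $\{\chi_i\}$ be a subordinate locally finite partition of unity
by invariant functions. Then $hX=\sum\chi_ih_i(X|_{\scG|_{O_i}})$ has the
required properties, because $\delta$ commutes with the $\chi_i$.
\end{proof}

\begin{remark}
One cannot replace $\cN$ by a space of vector fields on the orbit space.
The field of Example~\ref{ex:su2} annihilates all invariant functions, yet
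its normal form is not zero. In particular, for this action the sequence
in \cite[Theorem~A]{MHV} is not exact at its middle term.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} D. Berwick-Evans and E. Lerman, {\em Lie 2-algebras of vector
fields}, Pacific J. Math. 309 (2020), 1--34.

\bibitem{Besse} A. L. Besse, {\em Einstein manifolds}, Springer, 1987.

\bibitem{BS} E. Bierstone and G. W. Schwarz, {\em Continuous linear
division and extension of $C^\infty$ functions}, Duke Math. J. 50 (1983),
233--271.

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, {\em
Deformations of Lie groupoids}, arXiv:1510.02530.

\bibitem{CS} M. Crainic and I. Struchiner, {\em On the linearization
theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46
(2013), 723--746.

\bibitem{DJ} P. Doma\'nski and B. Jakubczyk, {\em Linear continuous
division for exterior and interior products}, Proc. Amer. Math. Soc. 131
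(2003), 3163--3175.

\bibitem{Hep} R. Hepworth, {\em Vector fields and flows on differentiable
stacks}, Theory Appl. Categ. 22 (2009), 542--587.

\bibitem{HR} M. Hochster and J. L. Roberts, {\em Rings of invariants of
reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math.
13 (1974), 115--175.

\bibitem{IK} S. Illman and M. Kankaanrinta, {\em A new topology for the
set $C^{\infty,G}(M,N)$ of $G$-equivariant smooth maps}, Math. Ann. 316
(2000), 139--168.

\bibitem{Kech} A. S. Kechris, {\em Classical descriptive set theory},
Springer, 1995.

\bibitem{Kempf} G. Kempf, {\em The Hochster--Roberts theorem of invariant
theory}, Michigan Math. J. 26 (1979), 19--32.

\bibitem{KG} S. Klajbor-Goderich, {\em Equivariant bifurcation from
relative equilibria via isomorphic vector fields}, arXiv:1909.00538.

\bibitem{Krupa} M. Krupa, {\em Bifurcations of relative equilibria}, SIAM
J. Math. Anal. 21 (1990), 1453--1486.

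\bibitem{L} E. Lerman, {\em Invariant vector fields and groupoids},
arXiv:1307.7733.

\bibitem{LR} D. Luna and R. W. Richardson, {\em A generalization of the
Chevalley restriction theorem}, Duke Math. J. 46 (1979), 487--496.

\bibitem{Mal} B. Malgrange, {\em Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem{MHV} M. de Melo, J. S. Herrera-Carmona and F. Valencia, {\em
Stratified vector fields on orbit spaces}, arXiv:2605.03174.

\bibitem{ST} G. Sartori and V. Talamini, {\em Universality in orbit spaces
of compact linear groups}, Comm. Math. Phys. 139 (1991), 559--588.

\bibitem{Sch} G. W. Schwarz, {\em Lifting smooth homotopies of orbit
spaces}, Publ. Math. IH\'ES 51 (1980), 37--135.

\bibitem{See} R. T. Seeley, {\em Extension of $C^\infty$ functions defined
in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\bibitem{Sei} A. Seidenberg, {\em Differential ideals in rings of finitely
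generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem{Wh} H. Whitney, {\em Analytic extensions of differentiable
functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934),
63--89.

\end{thebibliography}

\end{document}
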